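\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\eps{\varepsilon}
\def\dd{\,\mathrm{d}}
\def\Haus{\mathcal{H}}
\def\J{\mathsf{J}}
\def\Elas{\mathsf{C}}
\def\Pl{\mathscr{P}}
\def\td{\mathsf{d}}
\def\ext{\mathrm{ext}}
\def\act{\mathrm{a}}
\def\dor{\mathrm{d}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\sd}{sd}

\title{The continuum limits of Discrete Dislocation Dynamics in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the many--dislocation limit for curved dislocations gliding on finitely many slip systems of an anisotropic periodic crystal, with a regularised elastic energy, a core energy and linear drag. Among Lipschitz slip histories $\gamma$ whose resolved shear stresses $\tau_s$ are positive, the limits are exactly those satisfying $\partial_t\gamma_s\geq\tau_s|\nabla_s\gamma_s|$. Each is attained, with uniformly convergent stress, from data containing asymptotically no statistically stored dislocations. Two histories with the same initial value arise from data which differ only by loops of vanishing density. The discrete dynamics therefore selects no flow rule. The results cover a fixed core radius, and also a range of core radii far below the dislocation spacing. The proof holds many interacting loops near their unstable critical radius, and releases each one at a prescribed time.
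\end{abstract}

\maketitle

\section{Introduction}
A crystal deforms plastically when dislocation lines sweep across its lattice planes. On small scales this process is simulated by \emph{Discrete Dislocation Dynamics} (DDD), in which every line is followed individually \cite{BC06}. On large scales one keeps only the slip $\gamma_s$ on each slip system $s$. The two descriptions are linked by Orowan's relation, $\partial_t\gamma_s=\varrho_sV_s$, where $V_s$ is the speed of the dislocations and $\varrho_s$ is their density, weighted by the Burgers vector. The slip determines only the \emph{geometrically necessary} part of the density, which is the length $|\nabla_s\gamma_s|$ of its gradient along the slip planes. The remainder is called \emph{statistically stored}.

A continuum theory must supply a law for this remainder. Some theories work with the geometrically necessary part alone \cite{A01,ZX15}, while others evolve further densities \cite{KM03,HZG07,MZ18}. It has long been doubted that the geometrically necessary part suffices \cite{K01}, and deciding which law follows from DDD is known as the closure problem.

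For straight parallel dislocations with a regularised interaction, this problem has a positive answer. Garroni, van Meurs, Peletier and Scardia \cite{GvMPS20} prove convergence to the Groma--Balogh equations when the regularisation is removed slowly. They also show that tight dipoles can arrest the flow when it is removed quickly, and ask whether details invisible on the macroscale can affect the limit. For curved dislocations in a single plane, homogenised laws have been derived by means of the comparison principle, starting from uniformly convergent slip \cite{IMR08,MP12}.

In three dimensions, Hudson \cite{H18} developed a regularised energy in the spirit of \cite{CAWB06}, derived its Peach--Koehler force, and proposed it as a basis for upscaling. The small--core limit of one curve in simplified elasticity is studied in \cite{FGW21}. For rate--independent models, particular field evolutions have been obtained as limits of discrete ones \cite{BR24}; see also \cite{R26}. We know of no earlier description of the set of all limits.

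\subsection{The closure problem for DDD in three dimensions}
With linear drag, $V_s$ is the resolved shear stress $\tau_s$. Since $\varrho_s\geq|\nabla_s\gamma_s|$, one expects
\begin{equation}\label{eq:Orowan}
\partial_t\gamma_s\geq\tau_s|\nabla_s\gamma_s|
\end{equation}
wherever $\tau_s>0$. We call this \emph{Orowan's inequality}. Our main result is that, for the energy of \cite{H18} supplemented by a core energy, it is the only constraint which survives in the limit. In particular:
\begin{enumerate}
\item The excess in \eqref{eq:Orowan} may be prescribed freely in space and time, on all slip systems at once, over any bounded interval on which the stresses stay positive.
\item The choice cannot be detected in the initial slip, stress, energy or total dislocation density.
\item The effect does not come from singular interactions. It occurs for a fixed smooth kernel, where straight dislocations have a classical mean--field limit.
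\end{enumerate}

The mechanism relies on curvature. A loop with line tension $\lambda$ under a stress $\tau$ has an unstable equilibrium of radius $\lambda/\tau$. If such loops are placed on a plane at spacing $d$, with $\sqrt\lambda\ll d\ll1$, their total length is negligible. Once released, however, they sweep the plane in a time of order $d$ and annihilate each other. We choose their initial radii and centres so that each lies dormant until a time dictated by $\gamma$. The difficulty is that every loop feels the stress of all the others, this interaction obeys no comparison principle, and errors grow at a rate of order $1/\lambda$.

Several ingredients are borrowed. Critical nuclei separate growth from extinction in reaction--diffusion equations \cite{P11}, and birth--and--spread models of crystal growth impose nucleation as a source term \cite{GMT16}. Solving stable modes forwards and unstable modes backwards in time is the Lyapunov--Perron method. Our notion of solution, and its construction by a fixed point argument, follow \cite{BCLM08,BCLM09}.

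\subsection{Outline}
The model and the main results, Theorems~\ref{th:Main} and~\ref{th:NoClosure}, are stated in \S\ref{sec:main}. In \S\ref{sec:kernel} we estimate the elastic kernel and show that \eqref{eq:Orowan} is necessary. Sufficiency takes up the remaining sections: \S\ref{sec:discr} discretises a given history, \S\ref{sec:loops} treats the dormant loops, and \S\ref{sec:exist} constructs the evolution. Appendix~\ref{app} collects the facts about level set flows which we use.

\subsection{Notation}
\begin{itemize}
\item $\T^3=\R^3/\Z^3$, and $|x-y|$ is the distance on $\T^3$. On a slip plane this is comparable to the intrinsic distance, and agrees with it on small scales.
\item $B_r(x)$ is an open ball, or an open disc when we work within one plane. $\Per$ denotes perimeter within a plane.
\item $V$ and $\kappa$ are the outward normal velocity and the curvature of the boundary of a planar set, with $\kappa>0$ for discs.
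\item In convolutions, a function $\chi$ on a plane is identified with the measure $\chi\Haus^2$.
\item $\med(a,b,c)$ is the middle one of three numbers, and $\{a\}$ is the fractional part of $a$.
\item $c,C,C_0,\ldots$ are positive constants independent of $N$ and of the plane or loop considered. $N$ is always assumed to be sufficiently large.
\end{itemize}

\section{Main results}\label{sec:main}

\subsection{Slip and dislocations}
The crystal occupies $\T^3$. We fix slip systems $s=1,\ldots,S$, each given by a primitive vector $m_s\in\Z^3$, the normal $n_s=m_s/|m_s|$, and a Burgers vector $b_s\perp n_s$. A \emph{plane of system $s$} is a set $\Pi=\{x:m_s\cdot x=z \bmod 1\}$, which is a flat two--dimensional torus of area $|m_s|$.

A configuration at level $N$ consists of a finite family $\Pl_s$ of planes of each system, and a slipped region $E_\Pi\subset\Pi$ of finite perimeter in each plane. The dislocations are the curves $\partial E_\Pi$, with Burgers vector $b_s/N$. The slip is the measure
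\begin{equation*}
\gamma^N_s:=\frac1N\sum_{\Pi\in\Pl_s}1_{E_\Pi}\Haus^2 .
\end{equation*}
A dislocation density of order one corresponds to a total length of order $N$, and hence to a mean spacing of order $N^{-1/2}$.

\subsection{Energy and Peach--Koehler force}
Let $\Elas$ be an elasticity tensor with the major and minor symmetries, such that $\mathsf D(k)_{ac}:=\Elas_{abcd}k_bk_d$ is positive definite for $k\neq0$. Let $\varphi$ be a real radial Schwartz function of integral one, and set $\varphi^\eps=\eps^{-3}\varphi(\cdot/\eps)$. For a plastic distortion $z=\sum_s\gamma_s\,b_s\otimes n_s$, the periodic version of the energy in \cite{H18} is
\begin{equation*}
\mathcal E^\eps(\gamma):=\min_{u\in H^1(\T^3;\R^3)}\frac12\int_{\T^3}\Elas(Du-z^\eps):(Du-z^\eps)\dd x,
\qquad z^\eps:=\varphi^\eps*z-\int_{\T^3}z .
\end{equation*}
Minimising over each Fourier mode gives $\mathcal E^\eps(\gamma)=\frac12\sum_{r,s}\int\J^\eps_{rs}*\gamma_s\dd\gamma_r$. Here $\J^\eps_{rs}$ has mean zero, and its Fourier coefficient at $k\in\Z^3\setminus\{0\}$ is
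\begin{equation}\label{eq:symbol}
|\widehat\varphi(2\pi\eps k)|^2\,(b_r\otimes n_r):\mathsf M(k)(b_s\otimes n_s),\qquad
\mathsf M_{abcd}(k):=\Elas_{abcd}-\Elas_{abij}k_j\mathsf D(k)^{-1}_{il}k_m\Elas_{lmcd}.
\end{equation}
For $\eps=0$, convolution with $\J^0_{rs}$ means the Fourier multiplier \eqref{eq:symbol}. Given Lipschitz functions $\tau^\ext_s$ on $[0,T]\times\T^3$ describing the applied load, the \emph{resolved shear stress} is
\begin{equation*}
\tau^\eps_r[\gamma]:=\tau_r^\ext-\sum_s\J^\eps_{rs}*\gamma_s .
\end{equation*}
The glide component of the Peach--Koehler force on a dislocation of system $r$, including its self--force, is $\tau^\eps_r[\gamma^N]/N$.

\subsection{Evolution problem}
We add a core energy $\lambda/N$ per unit length, and let the dislocations glide with dissipation potential $\frac1{2N}\int V^2\dd\Haus^1$. The dissipation is local, so it omits the tangential gradient term used in \cite{H18}. The gradient flow is
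\begin{equation}\label{eq:DDD}
V=\tau^\eps_s[\gamma^N]-\lambda\kappa\qquad\text{on }\partial E_\Pi,\quad\Pi\in\Pl_s .
\end{equation}
Dislocations in the same plane annihilate when they meet, so \eqref{eq:DDD} requires a weak formulation. Given open sets $O^0_\Pi$, we call $\{E_\Pi(t)\}$ a \emph{solution of DDD} if
\begin{itemize}
\item $1_{E_\Pi}\in C([0,T];L^1(\Pi))$, $\sup_t\Per E_\Pi(t)<\infty$ and $E_\Pi(0)=O_\Pi^0$; and
\item $O_\Pi(t)\subset E_\Pi(t)\subset F_\Pi(t)$ up to null sets, for every $t$. Here $O_\Pi$ and $F_\Pi$ are the level set evolutions of $O^0_\Pi$ and of its closure under $V=g-\lambda\kappa$, with $g=\tau_s^\eps[\gamma^N]$ (see Appendix~\ref{app}).
\end{itemize}
This is the notion of \cite{BCLM08,BCLM09}, with the extra requirement that the slip on each plane is the indicator function of a set of finite perimeter. It does not permit the spontaneous nucleation of loops. We write $\Gamma_\Pi(t):=F_\Pi(t)\setminus O_\Pi(t)$ for the front.

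\subsection{The many--dislocation limit}
We let $N\to\infty$ with $\eps=\eps_N\in(0,1]$ converging to some $\bar\eps\geq0$, and with $\lambda=\lambda_N>0$. We assume that, for some $\alpha>0$, one of the following holds:
\begin{itemize}
\item[\bf(R$_1$)] $\eps\geq N^{-1+\alpha}$ and $\lambda\leq\eps N^{-\alpha}$;
\item[\bf(R$_2$)] $\eps\geq N^{-3/4+\alpha}$ and $\lambda\leq N^{-1/2-\alpha}$.
\end{itemize}
The first regime includes a fixed $\eps$, and a core energy of the order of the squared Burgers vector, i.e.\ $\lambda\sim1/N$. In it the critical radius is smaller than the core radius. The second regime shows that this ordering is inessential, since it includes $\eps\ll\lambda\ll N^{-1/2}$.

A \emph{slip history} is a Lipschitz map $\gamma:[0,T]\times\T^3\to[0,\infty)^S$, and we write $\tau_s:=\tau_s^{\bar\eps}[\gamma]$. A sequence of solutions of DDD \emph{converges to $\gamma$} if, for each $s$ and uniformly in $t$,
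\begin{itemize}
\item[\bf(L$_1$)] $\int\zeta\dd\gamma^N_s(t)\to\int\zeta\,\gamma_s(t)\dd x$ for every $\zeta\in C(\T^3)$;
\item[\bf(L$_2$)] $\tau^{\eps}_s[\gamma^N]\to\tau_s$ uniformly on $\T^3$; and
\item[\bf(L$_3$)] $\frac1N\sum_{\Pi\in\Pl_s}\Haus^2\big(\{x\in\Pi:\dist(x,\Gamma_\Pi(t))\leq M\lambda\}\big)\to0$ for every $M>0$.
\end{itemize}
If $\bar\eps>0$, then {\bf(L$_2$)} follows from {\bf(L$_1$)}. Together, these two conditions imply convergence of the elastic energy at every time. Condition {\bf(L$_3$)} says that the fronts do not fill their planes on the scale of the critical radius. The sequence is \emph{well--prepared} if, in addition,
\begin{equation}\label{eq:WP}
\frac1N\sum_{\Pi\in\Pl_s}\Per E_\Pi(0)\to\int_{\T^3}|\nabla_s\gamma_s(0)|\dd x\qquad\text{for each }s,
\end{equation}
so that the initial density is entirely geometrically necessary in the limit.

\begin{theorem}\label{th:Main}
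Assume {\bf(R$_1$)} or {\bf(R$_2$)}, and let $\gamma$ be a slip history with $\tau_s>0$ on $[0,T]\times\T^3$ for each $s$. Then the following are equivalent.
\begin{enumerate}
\item Some sequence of solutions of DDD converges to $\gamma$.
\item Some well--prepared sequence of solutions of DDD converges to $\gamma$.
\item $\partial_t\gamma_s\geq\tau_s|\nabla_s\gamma_s|$ almost everywhere, for each $s$.
\end{enumerate}
\end{theorem}

For example, suppose that the applied stresses are positive. A spatially constant slip produces no internal stress, so \emph{every} non--decreasing Lipschitz creep curve $t\mapsto\gamma(t)$ is attained, starting from vanishing dislocation density. Likewise, every $C^1$ history with $\gamma(0)=0$ and $\partial_t\gamma_s(0)>0$ is attained for a short time. The second result shows how little the data for different limits need differ.

\begin{theorem}\label{th:NoClosure}
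Let $\gamma$ and $\gamma'$ satisfy the hypotheses and condition (3) of Theorem~\ref{th:Main}, with $\gamma(0)=\gamma'(0)$. Then they are limits of well--prepared sequences which use the same planes, and whose initial slipped regions are obtained from common sets by adding disjoint discs of total perimeter $o(N)$.
\end{theorem}

\subsection{Conclusion}
Consider any collection of macroscopic state variables which is insensitive to the loops added in Theorem~\ref{th:NoClosure}. Examples are the slip, the Nye tensor, the resolved stresses, the energy, the total density and the distribution of line orientations. No deterministic evolution law for these variables can describe all limits of DDD. A derivation of plasticity from this model must therefore restrict the initial data further, or use finer variables. The curvature density of \cite{HZG07} is one such variable: it detects our loops, and diverges along our sequences.

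The results have limitations. The dormant loops are finely tuned, so a closure for typical random data is not excluded. We construct solutions, but do not prove their uniqueness. We do not treat stresses which change sign. Finally, both regimes have $N\eps\gg1$, so the stress of a single line is small compared with the macroscopic stress. A similar hypothesis is made in \cite{R26}. The case of an atomic core radius, $N\eps\lesssim1$, remains open.

\section{The elastic kernel and Orowan's inequality}\label{sec:kernel}

\subsection{Kernel estimates}
The following lemma contains all that we use about elasticity.

\begin{lemma}\label{th:Kernel}
Let $\J=\J^\eps_{rs}$ with $0<\eps\leq1$, and let $q\in\{0,1\}$.
\begin{enumerate}
\item $\J$ is smooth and even, and $|D^q\J(x)|\leq C(\eps+|x|)^{-3-q}$.
\item If $\Pi$ is a plane of system $s$, and $\chi:\Pi\to[0,1]$ is constant on $\Pi\cap B_u(x)$ for some $u\geq0$, then
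\begin{equation*}
|D^q(\J*\chi)(x)|\leq C\big(\eps+\dist(x,\Pi)+u\big)^{-1-q}.
\end{equation*}
\item If $\gamma^k\to\gamma$ uniformly with bounded Lipschitz constants, and $\eps_k\to\bar\eps$ in $[0,1]$, then $\tau^{\eps_k}[\gamma^k]$ converges uniformly to the continuous function $\tau^{\bar\eps}[\gamma]$. If $\gamma$ is smooth, then $\tau^\eps[\gamma]$ is Lipschitz uniformly in $\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
The symbol $\mathsf M$ is even, smooth away from $0$, and homogeneous of degree zero. Split \eqref{eq:symbol} smoothly into pieces supported where $|k|\sim2^j$, $j\geq0$. By scaling and Poisson summation, the corresponding kernels have mean zero and satisfy
\begin{equation*}
|D^q\J_j(x)|\leq C2^{j(3+q)}(1+2^j\eps)^{-6}(1+2^j|x|)^{-6}.
\end{equation*}
Summing over $j$ gives (1). The same bound gives $\|\J_j*w\|_{L^\infty}\leq C2^{-j}\|\nabla w\|_{L^\infty}$, including for $\eps=0$. Applied to the slips and to the derivatives of a smooth slip, this yields (3).

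A direct computation shows that $\mathsf M(k)(b_s\otimes n_s)=0$ when $k$ is parallel to $n_s$. The Fourier coefficients of the area measure on $\Pi$ are supported on $\Z m_s$, so $\J*1_\Pi=0$. We may therefore subtract a constant from $\chi$, and (2) follows by integrating (1) over $\Pi\setminus B_u(x)$.
\end{proof}

\subsection{Necessity of Orowan's inequality}
In Theorem~\ref{th:Main}, it is clear that (2) implies (1). The next implication follows by comparison with translating discs.

\begin{lemma}\label{th:Necessity}
In Theorem~\ref{th:Main}, (1) implies (3).
\end{lemma}

\begin{proof}
Fix $s$, a point $(t_0,x_0)$ with $t_0<T$, and a vector $v\perp n_s$ with $|v|<\tau_s(t_0,x_0)$. By {\bf(L$_2$)}, there is an $M$ such that $\tau^\eps_s[\gamma^N]\geq|v|+1/M$ on a fixed neighbourhood of $(t_0,x_0)$. In this neighbourhood, a disc of radius $M\lambda$ translating with velocity $v$ satisfies $V\leq\tau^\eps_s[\gamma^N]-\lambda\kappa$.

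Let $y\in F_\Pi(t_0)$ be near $x_0$, with $\dist(y,\Gamma_\Pi(t_0))>M\lambda$. By connectedness, $B_{M\lambda}(y)\subset O_\Pi(t_0)$. Property {\bf(A$_1$)} of Appendix~\ref{app} then gives $y+hv\in O_\Pi(t_0+h)$ for small $h>0$. By {\bf(L$_3$)}, for continuous $\zeta\geq0$ supported near $x_0$,
\begin{equation*}
\int\zeta(x-hv)\dd\gamma^N_s(t_0+h)\geq\int\zeta\dd\gamma^N_s(t_0)-o(1).
\end{equation*}
Now {\bf(L$_1$)} yields $\gamma_s(t_0+h,x_0+hv)\geq\gamma_s(t_0,x_0)$. At points of differentiability we obtain $\partial_t\gamma_s+v\cdot\nabla_s\gamma_s\geq0$, and we optimise over $v$.
\end{proof}

\section{Discretising a slip history}\label{sec:discr}

\subsection{Strict histories and the choice of scales}
The remaining assertions will be deduced in \S\ref{sec:end} from the following result. We extend $\tau^\ext$ to be independent of time for $t\leq0$ and for $t\geq T$.

\begin{proposition}\label{th:Strict}
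Let $\Lambda$ be a positive integer and $f_->0$. Suppose that $\gamma$ is smooth on $[0,T+1]\times\T^3$, and that on this set
\begin{equation*}
0<\gamma_s<\Lambda,\qquad\tau_s>f_-,\qquad\partial_t\gamma_s>\tau_s|\nabla_s\gamma_s| .
\end{equation*}
Then a well--prepared sequence of solutions converges to $\gamma$ on $[0,T]$. Its initial sets are disjoint unions of sets $O_\Pi^\act$ and of discs with total perimeter $o(N)$. The planes and the sets $O^\act_\Pi$ depend on $\gamma$ only through $\gamma(0)$, $\Lambda$ and $f_-$.
\end{proposition}

Until \S\ref{sec:end} we fix such a $\gamma$, and constants may depend on it. We put $f_s:=\tau^\eps_s[\gamma]$ and $K:=4/f_-$. By Lemma~\ref{th:Kernel}, the $f_s$ are uniformly Lipschitz, and
\begin{equation}\label{eq:strict}
f_-\leq f_s\leq C,\qquad\partial_t\gamma_s\geq f_s|\nabla_s\gamma_s|+c .
\end{equation}
We may assume that $\alpha\leq\frac1{10}$. Let $L:=\log N$, and let $d:=N^{-\alpha/4}$ under {\bf(R$_1$)} and $d:=N^{-1/4-\alpha/4}$ under {\bf(R$_2$)}. This will be the spacing of the dormant loops within a plane. We also set
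\begin{equation*}
\eta:=dL^2,\qquad\beta:=dL^3,\qquad\rho:=dL^4,\qquad\omega:=d^2L^3,\qquad\xi:=d^2L^9 .
\end{equation*}
Here $\eta$ will bound the error in the stress, and $\omega$ the error in the arrival time of a front. A dormant loop will have relative deformation at most $\rho$, drift at most $\xi$, and relative excess radius about $\beta$ when it is released. In both regimes,
\begin{equation}\label{eq:scales}
\lambda\leq d^2N^{-\alpha/2},\qquad\lambda\log(N/\lambda)\leq d^2,\qquad\frac L{N\eps}+\frac{L^2}{\sqrt N}\leq d .
\end{equation}
Under {\bf(R$_2$)} we also use $\ell:=(d^2/N)^{1/3}/L=N^{-1/2-\alpha/6}/L$. Comparing exponents gives
\begin{equation}\label{eq:scales2}
1/N\ll\xi\ll\ell\ll d,\qquad\lambda\rho\ll\xi d\leq\eps,\qquad\xi L\leq N\eps^2 .
\end{equation}

\subsection{Planes and thresholds}
Each plane will slip once at each point, at about the time when $\gamma_s$ crosses a threshold assigned to that plane. Put $P:=\Lambda N$ and $\Theta_s:=\Lambda|m_s|$. For a shift $(q_1,q_2)\in[0,1)^2$, let $\Pl_s$ consist of the planes $\{m_s\cdot x=z_j\}$ with thresholds $\theta_j$, where
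\begin{equation*}
z_j:=(j+q_1)/P,\qquad\theta_j:=\Theta_s\{j\sqrt2+q_2\},\qquad j=0,\ldots,P-1 .
\end{equation*}
For a plane $\Pi\in\Pl_s$ with threshold $\theta_\Pi$, define
\begin{equation*}
\Sigma^0_\Pi:=\{x\in\Pi:\gamma_s(0,x)\geq\theta_\Pi\},\qquad O^\act_\Pi:=\{x\in\Pi:\dist(x,\Sigma^0_\Pi)<K\lambda\}.
\end{equation*}
For $w:\T^3\to(0,\Theta_s)$, let $\mu_w:=\frac1N\sum_{\Pi\in\Pl_s}1_{\Pi\cap\{w>\theta_\Pi\}}\Haus^2$.

\begin{lemma}\label{th:Planes}
The shift may be chosen so that the following hold.
\begin{enumerate}
\item Each $\partial O^\act_\Pi$ lies in finitely many closed Lipschitz curves, and
\begin{equation*}
\frac1N\sum_{\Pi\in\Pl_s}\Per O^\act_\Pi\leq\int_{\T^3}|\nabla_s\gamma_s(0)|\dd x+C\lambda.
\end{equation*}
\item For each arc $I\subset\R/\Z$ and interval $I'\subset[0,\Theta_s]$,
\begin{equation}\label{eq:count}
\#\{j:z_j\in I,\ \theta_j\in I'\}=P|I||I'|/\Theta_s+O(L).
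\end{equation}
\item If $|\nabla w|\leq C$, and $|D^qZ(y)|\leq C(\eps+|x-y|)^{-3-q}$ for $q=0,1$ and some fixed $x$, then
\begin{equation*}
\Big|\int Z\dd\mu_w-\int Zw\dd y\Big|\leq Cd .
\end{equation*}
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Length.} By Sard's theorem, for almost every shift each $\theta_\Pi$ is a regular value of $\gamma_s(0)|_\Pi$. Then $\partial O^\act_\Pi$ lies in the outer parallel curves of $\partial\Sigma_\Pi^0$, whose length is at most $\int_{\partial\Sigma^0_\Pi}(1+K\lambda|\kappa|)\dd\Haus^1$. The curvature of a level curve satisfies $|\kappa||\nabla_s\gamma_s|\leq|D^2\gamma_s|$. We sum these integrals over $\Pi$, divide by $N$, and average over the shift. By the coarea formula, the result is at most
\begin{equation*}
\int_{\T^3}|\nabla_s\gamma_s(0)|+K\lambda|D^2\gamma_s(0)|\dd x .
\end{equation*}
Any regular shift which does no worse than the average satisfies (1).
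\medskip

\noindent\emph{Equidistribution.} Since $\sqrt2$ has bounded partial quotients, the first $n\geq2$ terms of $\{j\sqrt2\}$ have discrepancy $O(n^{-1}\log n)$ \cite[Chapter~2, Theorem~3.4]{KN74}. By rotation, the same holds for any $n$ consecutive terms of $\{j\sqrt2+q_2\}$. This proves (2) for every shift.
\medskip

\noindent\emph{Quadrature.} Take unimodular coordinates $y=(y',z)\in\T^2\times\T$ with $z=m_s\cdot y$. For fixed $y'$, consider the signed measure
\begin{equation*}
\nu:=\frac{\Theta_s}P\sum_j1_{\{w(y',z_j)>\theta_j\}}\delta_{z_j}-w(y',z)\dd z .
\end{equation*}
Integrating $\nu$ in $y'$ gives $\mu_w-w\dd y$. Bounding $w$ by its extreme values on an arc $I$ and using \eqref{eq:count}, we get $|\nu(I)|\leq C(|I|^2+L/N)$. Subdividing into arcs of length at most $N^{-1/2}$ gives $|\nu(I)|\leq CL(|I|N^{-1/2}+N^{-1})$. We integrate by parts in $z$ over the period centred at $m_s\cdot x$, using the primitive of $\nu$ which vanishes at the centre. The error in (3) is then at most
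\begin{equation*}
\frac{CL}{\sqrt N}+CL\int_{\T^3}\frac{|x-y|N^{-1/2}+N^{-1}}{(\eps+|x-y|)^4}\dd y\leq\frac{CL^2}{\sqrt N}+\frac{CL}{N\eps}\leq Cd .\qedhere
\end{equation*}
\end{proof}

\subsection{Sites}
We next choose the points at which loops will be released.

\begin{lemma}\label{th:Sites}
Each plane $\Pi$ contains a finite set of \emph{sites}, at distance at least $d$ from each other and from $\Sigma^0_\Pi$, such that every point of $\Pi$ is within $4d$ of a site or of $\Sigma^0_\Pi$. Under {\bf(R$_2$)}, the sites of all planes may be taken at mutual distance at least $\ell$ in $\T^3$.
\end{lemma}

\begin{proof}
Take a maximal $3d$--separated subset of $\{x\in\Pi:\dist(x,\Sigma^0_\Pi)\geq2d\}$. The first assertion holds for this set, and continues to hold if each point is moved within $\Pi$ by at most $d$.

Under {\bf(R$_2$)}, choose $k\in\Z^3$ parallel to none of the $m_s$, and an integer $n$ close to a large fixed multiple of $1/d$. The sets
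\begin{equation*}
U_s:=\big\{x:nk\cdot x\in\big[\tfrac sS,\tfrac{s+1/2}S\big]\bmod1\big\}
\end{equation*}
are at mutual distance at least $cd\gg\ell$. Every disc of radius $d$ in a plane of system $s$ meets $U_s$ in area at least $cd^2$. We move the points of system $s$ into $U_s$ one at a time. At each step, the points already placed within distance $\ell$ of the available disc lie on at most $CN\ell$ planes, with at most $C$ on each. They exclude an area of at most $CN\ell^3=Cd^2/L^3$, so an admissible position exists.
\end{proof}

\subsection{Arrival times}
Fix a plane $\Pi\in\Pl_s$, and drop the indices $\Pi$ and $s$. Let $a(x)$ be the first time in $[0,T+1]$ at which $\gamma(t,x)\geq\theta$, or $T+1$ if there is none. Put $\bar f(x):=f(a(x),x)$, and let $\td$ be the distance on $\Pi$ with length element $|\mathrm dx|/\bar f$. Where $0<a<T+1$, we have $|\nabla a|=|\nabla_s\gamma|/\partial_t\gamma$. Hence \eqref{eq:strict} provides a constant $\sigma>0$ such that
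\begin{equation}\label{eq:aLip}
|a(x)-a(y)|\leq(1-\sigma)\td(x,y).
\end{equation}
In particular $\bar f$ is Lipschitz, so for $|x-y|\leq Cd$,
\begin{equation}\label{eq:metric}
\td(x,y)=(1+O(d))\,|x-y|/\bar f(x).
\end{equation}

Let $\Sigma$ be the union of $\Sigma^0$ and the sites. If a front leaves each $y\in\Sigma$ at time $a(y)$, the first is expected to reach $x$ at time
\begin{equation}\label{eq:A}
A(x):=\min_{y\in\Sigma}\big(a(y)+\td(x,y)\big).
\end{equation}
This function is $1$--Lipschitz with respect to $\td$. By \eqref{eq:aLip} and Lemma~\ref{th:Sites},
\begin{equation}\label{eq:Aa}
a\leq A\leq a+C_0d,\qquad A=a\text{ on }\Sigma,
\end{equation}
and any minimiser in \eqref{eq:A} is within $Cd$ of $x$. If one site is removed from $\Sigma$, every point is still within $13d$ of what remains. We choose $C_0$ so that these statements also hold for each such reduced set.

The slip on $\Pi$ will be confined between the functions
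\begin{equation*}
\chi^-:=\max\Big\{1_{\Sigma^0},\ \med\Big(0,\frac{t-A}\omega-1,1\Big)\Big\},\qquad
\chi^+:=\med\Big(0,\frac{t-A}\omega+2,1\Big).
\end{equation*}
Let $t\in[0,T]$. If $\chi^+(t,x)>0$, then $a(x)<t+2\omega$, so $\gamma(a(x),x)\geq\theta$. If $\chi^-(t,x)<1$, then $a(x)>\max\{0,t-Cd\}$, so $\gamma(a(x),x)\leq\theta$. Since $\gamma$ is increasing and Lipschitz in time, it follows that
\begin{equation}\label{eq:sandwich}
1_{\{\gamma-Cd>\theta\}}\leq\chi^-\leq\chi^+\leq1_{\{\gamma+Cd>\theta\}} .
\end{equation}

\section{Dormant loops}\label{sec:loops}
Let $y_i$ run over the sites, on all planes, for which $t_i:=a(y_i)\leq T$. Note that $t_i>0$. For each of them we seek a loop which stays close to the critical circle on $[0,t_i]$, and is slightly supercritical at time $t_i$.

\subsection{The equation for a loop}
Fix $i$. Let $g$ be the resolved stress on its plane, and let $R(t):=1/f(t,y_i)$. With $e=(\cos\psi,\sin\psi)$ in that plane, we write the loop as
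\begin{equation}\label{eq:X}
X_i(t,\psi)=c_i(t)+\lambda R(t)(1+h)\,e,\qquad c_i(t)=y_i-\int_t^{t_i}\frac pR\dd t' .
\end{equation}
The unknowns are a scalar $h$ and a planar vector $p$, the latter independent of $\psi$. We use the fast time $\varsigma\in[0,\varsigma_i]$ defined by $\mathrm d\varsigma=\mathrm dt/(\lambda R^2)$. Set $G:=Rg(t,X_i)-1$ and $Q:=(1+h_\psi^2/(1+h)^2)^{1/2}$. By the formula for curvature in polar coordinates, $V=g-\lambda\kappa$ is equivalent to
\begin{equation*}
h_\varsigma=Q(1+G)-\frac{(1+h)^2+2h_\psi^2-(1+h)h_{\psi\psi}}{(1+h)^3Q^2}-p\cdot\Big(e-\frac{h_\psi e^\perp}{1+h}\Big)-\lambda R\dot R(1+h).
\end{equation*}
We write this as
\begin{equation}\label{eq:loop}
h_\varsigma-h_{\psi\psi}-h+p\cdot e=G+\mathcal N .
\end{equation}
The remainder $\mathcal N$ is affine in $(h_{\psi\psi},p)$, and for small $|h|+|h_\psi|$ it satisfies
\begin{equation}\label{eq:Nbound}
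|\mathcal N|\leq C\big(|h|+|h_\psi|\big)\big(|h|+|h_\psi|+|h_{\psi\psi}|+|p|+|G|\big)+C\lambda .
\end{equation}

Let $\|H\|_*$ be the supremum of $\|H\|_{L^4(I\times\mathbb S^1)}$ over intervals $I\subset[0,\varsigma_i]$ of length at most one. Define
\begin{equation*}
\|(h,p)\|:=\|h\|_{L^\infty}+\|h_\psi\|_{L^\infty}+\|h_{\psi\psi}\|_*+\|h_\varsigma\|_*+\|p\|_* .
\end{equation*}
Let $\mathscr Y_i$ be the set of pairs $(h,p)$ such that
\begin{equation}\label{eq:Y}
\|(h,p)\|\leq\rho,\qquad\int_0^{t_i}\frac{|p|}R\dd t\leq\xi,\qquad h(0,\cdot)\text{ is constant},\qquad h(\varsigma_i,\cdot)\geq\tfrac12\beta .
\end{equation}
This set is convex and contains $(\beta,0)$. It is compact and metrisable in the weak topology of $W^{2,1}_4\times L^4$. In one space dimension, the $W^{2,1}_4$ norm controls a H\"older norm of $h$ and $h_\psi$ \cite[Chapter~II]{LSU68}. Weak convergence in $\mathscr Y_i$ therefore implies uniform convergence of $h$, $h_\psi$ and $c_i$.

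For $(h,p)\in\mathscr Y_i$, let $D_i(t)$ be the open region enclosed by the loop, with $D_i(t):=\emptyset$ for $t>t_i$. Then $D_i(0)$ is a disc, and
\begin{gather}
\overline{D_i(t)}\subset B_{K\lambda}(c_i(t))\subset B_{2\xi}(y_i),\qquad D_i(t_i)\supset B_{(1+\beta/2)\lambda/\bar f(y_i)}(y_i),\label{eq:D}\\
|c_i(t)-c_i(t')|\leq C\rho\big(|t-t'|+\lambda\big).\label{eq:cspeed}
\end{gather}

\subsection{Bounds on the stress}
A \emph{trial state} consists of a function $\chi_\Pi\in C([0,T];L^1(\Pi))$ with values in $[0,1]$ for each plane, and an element of $\mathscr Y_i$ for each $i$. We associate with it an active slip, a dormant slip and a stress:
\begin{equation}\label{eq:trial}
\begin{gathered}
\chi^\act_\Pi:=\med(\chi^-_\Pi,\chi_\Pi,\chi^+_\Pi),\qquad\chi^\dor_\Pi:=(1-\chi^+_\Pi)\sum_{i\text{ on }\Pi}1_{D_i(t)},\\
g_r:=\tau^\ext_r-\frac1N\sum_s\sum_{\Pi\in\Pl_s}\J^\eps_{rs}*(\chi^\act_\Pi+\chi^\dor_\Pi).
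\end{gathered}
\end{equation}
We will show in \S\ref{sec:exist} that the truncations have no effect on the solution constructed. Since $A(y_i)=t_i$, \eqref{eq:cspeed} shows that $\chi^+=1$ on $D_i(t)$ for $t\geq t_i-\omega/2$. Hence $g$ is continuous in time, and depends continuously on the trial state in the uniform norm.

\begin{lemma}\label{th:Stress}
Every trial state satisfies $|g_r-f_r|\leq\eta$ on $[0,T]\times\T^3$. Under {\bf(R$_2$)}, the dormant loops other than the $i$th contribute at most $\lambda$ to $|g_r|$ on $B_{2\xi}(y_i)$.
\end{lemma}

\begin{proof}
\emph{Active slip.} By \eqref{eq:sandwich}, the measure $\mu:=\frac1N\sum_{\Pi\in\Pl_s}\chi^\act_\Pi\Haus^2$ lies between $\mu^\pm:=\mu_{\gamma_s\pm Cd}$. Let $Z:=(\eps+|\cdot|)^{-3}$, so that $\int Z\leq CL$. By Lemma~\ref{th:Planes}(3),
\begin{equation*}
|\J^\eps_{rs}*(\mu-\gamma_s)|\leq|\J^\eps_{rs}*(\mu^--\gamma_s)|+CZ*(\mu^+-\mu^-)\leq CdL .
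\end{equation*}

\noindent\emph{Dormant slip under {\bf(R$_1$)}.} The loops on one plane have diameter at most $C\lambda\leq\eps$, and are at least $d/2$ apart. On a plane at distance $z$ from $x$ we therefore have
\begin{equation*}
|\J^\eps_{rs}*\chi^\dor_\Pi(x)|\leq C\lambda^2\big((\eps+z)^{-3}+d^{-2}(\eps+z)^{-1}\big).
\end{equation*}
The planes are equally spaced and $N\eps\geq1$. The total contribution is thus at most $C\lambda^2(\eps^{-2}+Ld^{-2})\leq d$.
\medskip

\noindent\emph{Dormant slip under {\bf(R$_2$)}.} By Lemma~\ref{th:Sites} and \eqref{eq:D}, the loops with $|x-y_j|\geq\ell/2$ contribute at most
\begin{equation*}
\frac{C\lambda^2}N\sum_j|x-y_j|^{-3}\leq\frac{C\lambda^2L}{N\ell^3}=\frac{C\lambda^2L^4}{d^2}\leq\lambda .
\end{equation*}
At most one loop remains, and it contributes at most $C/(N\eps)\leq d$. Since $\eta=dL^2$, both assertions follow.
\end{proof}

\subsection{The drift of a loop}
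Lemma~\ref{th:Stress} alone would allow a loop to drift by a distance of order $\eta\gg d$, and so to hit its neighbours. The next estimate is much stronger. Under {\bf(R$_2$)}, it uses the fact that each passing front stays near the loop only briefly.

\begin{lemma}\label{th:Drift}
For every trial state and every $i$,
\begin{equation}\label{eq:drift}
\int_0^{t_i}\Big|\int_0^{2\pi}g\big(t,X_i(t,\psi)\big)\,e\dd\psi\Big|\dd t\leq C\rho^2 .
\end{equation}
\end{lemma}

\begin{proof}
Constants may be subtracted from $g$ in the inner integral. Under {\bf(R$_1$)}, summing Lemma~\ref{th:Kernel}(2) over the planes gives $|\nabla g|\leq C/\eps$. The inner integral is then at most $C\lambda/\eps\leq Cd^4$, as required.

Assume {\bf(R$_2$)}. By Lemma~\ref{th:Stress}, the inner integral is always at most $C\eta$. Since $\eta d\leq\rho^2$, we need only consider times in $I_0:=[(C_0+1)d,\,t_i-d]$. The applied stress and the other dormant loops contribute at most $C\lambda$.
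\medskip

\noindent\emph{Self--force.} For $t\in I_0$ we have $A\geq t_i-C\xi\geq t+2\omega$ on $D_i(t)$, so $\chi^+=0$ there. The loop's own contribution to $g$ is therefore $w=-\frac1N\J^\eps_{ss}*1_{D_i}$, and $|w|\leq d$. Because the kernel is even,
\begin{equation*}
0=\int_{D_i}\nabla_sw\dd\Haus^2=\lambda R\int_0^{2\pi}w(X_i)\big((1+h)e-h_\psi e^\perp\big)\dd\psi .
\end{equation*}
Hence $|\int w(X_i)\,e\dd\psi|\leq C\rho d$.
\medskip

\noindent\emph{Passing fronts.} For each plane $\Pi$, of any system, extend $A_\Pi$ to $\T^3$ with a uniform Lipschitz bound. Put
\begin{equation*}
\mathsf R_\Pi(t,x):=\eps+\dist(x,\Pi)+\big(|t-A_\Pi(x)|-2\omega\big)_+ .
\end{equation*}
We have $\chi^\act_\Pi=1$ where $A_\Pi\leq t-2\omega$, and $\chi^\act_\Pi=0$ where $A_\Pi\geq t+2\omega$. By Lemma~\ref{th:Kernel}(2), the function $w_\Pi:=\J*\chi^\act_\Pi$ satisfies $|D^qw_\Pi|\leq C\mathsf R_\Pi^{-1-q}$ for $q=0,1$. Fix $\psi$, and let $Y$ denote either of the paths $c_i$ and $X_i(\cdot,\psi)$. Using $q=1$ when $\mathsf R_\Pi(t,c_i)\geq C\lambda$, and $q=0$ otherwise, we find
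\begin{equation*}
|w_\Pi(t,X_i)-w_\Pi(t,c_i)|\leq C\sum_Y\Omega\big(\mathsf R_\Pi(t,Y(t))\big),\qquad\Omega(r):=\min\{1/r,\lambda/r^2\}.
\end{equation*}
For $r\geq\eps$, let $I_\Pi(r):=\{t\in I_0:\mathsf R_\Pi(t,Y(t))\leq r\}$. We claim that
\begin{equation}\label{eq:encounters}
|I_\Pi(r)|\leq C(r+\omega),\qquad\#\{\Pi:I_\Pi(r)\neq\emptyset\}\leq CNr .
\end{equation}
Granting this, we sum over the $O(L)$ relevant values $r=2^j\eps$ to obtain
\begin{equation*}
\frac1N\sum_\Pi\int_{I_0}\Omega\big(\mathsf R_\Pi(t,Y(t))\big)\dd t\leq C\sum_rr(r+\omega)\Omega(r)\leq C(\lambda+\omega)L\leq\rho^2 .
\end{equation*}
Integration in $\psi$ then proves \eqref{eq:drift}.
\medskip

\noindent\emph{Duration of an encounter.} If $t,t'\in I_\Pi(r)$, then \eqref{eq:cspeed} gives
\begin{equation*}
|t-t'|\leq2r+4\omega+C|Y(t)-Y(t')|\leq C(r+\omega)+C\rho|t-t'| .
\end{equation*}
As $\rho\to0$, this proves the first part of \eqref{eq:encounters}.
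\medskip

\noindent\emph{Number of encounters.} The path $Y$ stays in $B_{2\xi}(y_i)$, so the second part is clear for $r\geq\xi$. Let $\eps\leq r<\xi$. Suppose that $t\in I_\Pi(r)$ with $\Pi\in\Pl_s$, and let $x\in\Pi$ be nearest to $Y(t)$. By \eqref{eq:Aa}, $|t-a_\Pi(x)|\leq C_0d+C\xi$. Since $t\in I_0$, this forces $0<a_\Pi(x)<T+1$. Thus $\gamma_s(a_\Pi(x),x)=\theta_\Pi$, and
\begin{equation*}
|\gamma_s(t,Y(t))-\theta_\Pi|\leq Cd .
\end{equation*}
By \eqref{eq:scales2}, $Y$ stays within $\eps$ of a path of length at most $2\xi$, namely $c_i$ or $c_i+\lambda Re$. We may therefore divide $I_0$ into at most $3\xi/r$ intervals $I$, on each of which the image of $Y$ has diameter at most $3r$. The planes of one system for which $I_\Pi(r)$ meets $I$ have $z_j$ in an arc of length $Cr$, and $\theta_j$ in an interval of length $C(|I|+d)$. By \eqref{eq:count}, there are at most $CNr(|I|+d)+CL$ of them. The sum over $I$ is at most $C(Nr+N\xi d+\xi L/r)$, which is at most $CNr$ by \eqref{eq:scales2}.
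\end{proof}

\subsection{Solving for the loops}
Given a trial state, let $H:=G+\mathcal N$ be the right--hand side of \eqref{eq:loop}, computed with the stress \eqref{eq:trial}. We define a new pair $(\bar h,\bar p)$ by solving
\begin{equation*}
\bar h_\varsigma-\bar h_{\psi\psi}-\bar h+\bar p\cdot e=H
\end{equation*}
one Fourier mode in $\psi$ at a time:
\begin{itemize}
\item The mean $\bar h_0$ is found backwards in time from $\bar h_0(\varsigma_i)=\beta$.
\item The first harmonics of $\bar h$ are zero, and $\bar p:=\frac1\pi\int_0^{2\pi}He\dd\psi$.
\item The higher harmonics are found forwards in time from zero initial data.
\end{itemize}

\begin{lemma}\label{th:SelfMap}
The pair $(\bar h,\bar p)$ belongs to $\mathscr Y_i$. It depends continuously on the trial state, when the sets $\mathscr Y_j$ carry the weak topology.
\end{lemma}

\begin{proof}
By Lemma~\ref{th:Stress} and \eqref{eq:Nbound}, $|G|\leq C\eta$ and $\|\mathcal N\|_*\leq C\rho^2$. Hence $\|H\|_*\leq C\eta$.

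The mean decays at rate $1$ backwards in time, and the higher harmonics decay at rate at least $3$ forwards in time. On unit time intervals, solutions of the heat equation with zero initial data and forcing in $L^4$ are bounded in $W^{2,1}_4$ \cite[Chapter~IV]{LSU68}. We extend $H$ by zero, split it over unit intervals, and sum the exponentially decaying responses. With constants independent of $\varsigma_i$, this gives
\begin{equation*}
\|(\bar h-\bar h_0,\bar p)\|\leq C\|H\|_*\leq C\eta,\qquad\|(\bar h_0,0)\|\leq C(\beta+\eta).
\end{equation*}
Since $\eta\ll\beta\ll\rho$, we obtain $\|(\bar h,\bar p)\|\leq\rho$ and $\bar h(\varsigma_i,\cdot)\geq\beta/2$. By construction, $\bar h(0,\cdot)$ is constant. Finally, Lemma~\ref{th:Drift} gives
\begin{equation*}
\int_0^{t_i}\frac{|\bar p|}R\dd t\leq C\rho^2+C\lambda(\varsigma_i+1)\|\mathcal N\|_*\leq C\rho^2\leq\xi .
\end{equation*}
Thus \eqref{eq:Y} holds. Along a convergent sequence of trial states, $h$, $h_\psi$ and $G$ converge uniformly. As $\mathcal N$ is affine in $(h_{\psi\psi},p)$, it follows that $H$ converges weakly in $L^4$, which proves continuity.
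\end{proof}

\section{Evolution problem and existence results}\label{sec:exist}
To prove Proposition~\ref{th:Strict}, we carry out the following steps:
\begin{enumerate}
\item Show that a stress close to $f$ makes the fronts arrive within $\omega$ of the times $A$.
\item Find a fixed point for a diffuse approximation of the truncated problem.
\item Pass to the sharp interface limit, and remove the truncations using the first step.
\end{enumerate}

\subsection{Locating the fronts}
We work on a single plane, with initial set
\begin{equation}\label{eq:O0}
O^0:=O^\act\cup\bigcup_iD_i(0).
\end{equation}
This union is disjoint by Lemma~\ref{th:Sites} and \eqref{eq:D}.

\begin{lemma}\label{th:Fronts}
Let $g$ be continuous and Lipschitz in space, with $|g-f|\leq\eta$. Suppose that each $D_i$ satisfies \eqref{eq:D} with $c_i(t_i)=y_i$, and is a classical solution of $V=g-\lambda\kappa$ on $[0,t_i]$. Then the level set evolutions of $O^0$ and its closure satisfy, for $t\in[0,T]$,
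\begin{equation*}
\Sigma^0\cup\{A\leq t-\omega\}\cup\bigcup_iD_i(t)\ \subset\ O(t)\ \subset\ F(t)\ \subset\ \{A<t+\omega\}\cup\bigcup_i\overline{D_i(t)} .
\end{equation*}
\end{lemma}

\begin{proof}
We use the comparison property {\bf(A$_1$)} throughout.
\medskip

\noindent\emph{Inner bound.} Comparison gives $D_i(t)\subset O(t)$. Since $g\geq1/K$, a disc of radius $K\lambda$ which lies in $O$ at one time does so at all later times. In particular, $\Sigma^0\subset O(t)$.

Suppose that $A(x)\leq t-\omega$, and let $y$ be a minimiser in \eqref{eq:A}. Then $a(y)\leq T$ and $|x-y|\leq Cd$. Put $v:=\bar f(y)-2\eta$ and $r_*:=\lambda/v$. Within distance $Cd$ of $(a(y),y)$ in space and time, we have $g\geq v$. Moreover, $O(a(y))$ contains the disc about $y$ of radius $r_0:=(1+\beta/4)r_*$. If $y\in\Sigma^0$, this follows from the definition of $O^\act$. Otherwise it follows from \eqref{eq:D} and $\eta\ll\beta$.

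We compare with the disc about $y$ whose radius solves $\dot r=v-\lambda/r$, with $r(a(y))=r_0$. At time $t'$, and while $r\leq1$, \eqref{eq:scales} gives
\begin{equation*}
v\big(t'-a(y)\big)=r-r_0+r_*\log\frac{r-r_*}{r_0-r_*}\leq r+Cd^2 .
\end{equation*}
The disc therefore contains $B_{K\lambda}(x)$ by time $a(y)+|x-y|/v+Cd^2$. By \eqref{eq:metric}, this time is at most $A(x)+C\eta d\leq t$. Hence $x\in O(t)$.
\medskip

\noindent\emph{Outer bound without dormant loops.} Let $\widetilde F$ be the closed evolution of $\overline{O^\act}$, restarted at each time $t_j$ after adding the disc $\overline{B_{K\lambda}(y_j)}$. We claim that
\begin{equation}\label{eq:outer}
\widetilde F(t)\subset\{A<t+\omega\}.
\end{equation}
Let $C_1:=(C_0+2)/\sigma$. We argue by induction over time steps of length $C_1d$. Suppose that $t_*\leq A(x_*)-\omega$, and put
\begin{equation*}
t_0:=\max\{0,t_*-C_1d\},\qquad u:=(a(x_*)-t_*)_+ .
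\end{equation*}
By \eqref{eq:Aa}, we have $u-C_0d\leq a(x_*)-t_*\leq u$. Let $v$ be the supremum of $g$ on $[t_0,t_*]\times B_{C_2d}(x_*)$, where $C_2$ is a large constant. Then $v\leq\bar f(x_*)+C(\eta+u)$.

Let $r$ solve $\dot r=-v-\lambda/r$ on $[t_0,t_*]$, with $r(t_*)=\lambda$. Since $r(t)\geq\lambda+v(t_*-t)$, integration and \eqref{eq:scales} give $r(t)\leq v(t_*-t)+Cd^2\leq C_2d$. The complement of $B(t):=B_{r(t)}(x_*)$ thus satisfies $V\geq g-\lambda\kappa$. For $x\in B(t)$, \eqref{eq:metric} yields
\begin{equation}\label{eq:cone}
\td(x,x_*)\leq t_*-t+C(\eta+u)d .
\end{equation}
Since $A(x_*)-t_*\geq\max\{\omega,u\}$ and $\omega=\eta dL$, it follows that
\begin{equation*}
A(x)-t\geq\max\{\omega,u\}-C(\eta+u)d\geq\omega/2 .
\end{equation*}
On the initial set, and on each added disc at the time of its addition, $A-t\leq C\lambda$. So $B(t)$ meets none of these sets at those times. If $t_0>0$, then \eqref{eq:aLip} and \eqref{eq:cone} give, for $x\in B(t_0)$,
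\begin{equation*}
A(x)-t_0\geq a(x)-t_0\geq u-C_0d+\sigma C_1d-C(\eta+u)d\geq d\geq\omega .
\end{equation*}
In that case $B(t_0)$ misses $\widetilde F(t_0)$ by the induction hypothesis. In either case, comparison shows that $B(t)$ misses $\widetilde F(t)$ up to time $t_*$. Hence $x_*\notin\widetilde F(t_*)$, which proves \eqref{eq:outer}.
\medskip

\noindent\emph{Isolation of the dormant loops.} Fix $i$, and let $A'$ and $\widetilde F'$ be defined with the site $y_i$ omitted. The previous step applies to them unchanged. Every other point of $\Sigma$ is at distance at least $d$ from $y_i$. By \eqref{eq:aLip}, $A'\geq t_i+cd$ on $B_{2\xi}(y_i)$, and so $\widetilde F'(t)$ misses $\overline{D_i(t)}$ for all $t\leq t_i$. The evolutions $\widetilde F$ and $\widetilde F'$ agree until the $i$th disc is added.

The sets $\overline{D_i(t)}$ are also disjoint from each other, and $\overline{D_i(t_i)}$ lies in the disc added at time $t_i$. Applying {\bf(A$_2$)} between consecutive release times, we obtain
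\begin{equation*}
F(t)\subset\widetilde F(t)\cup\bigcup_i\overline{D_i(t)} .
\end{equation*}
Together with \eqref{eq:outer}, this completes the proof.
\end{proof}

\subsection{Approximation scheme}
The slipped region need not depend continuously on the stress, so we use a diffuse interface in the fixed point argument. Here $N$ is fixed. Given a trial state and $\delta\in(0,1)$, we solve on each plane
\begin{equation}\label{eq:AC}
\partial_tu=\lambda\Delta u+(1-u^2)\Big(\frac{2\lambda u}{\delta^2}+\frac g\delta\Big),\qquad u(0)=\tanh\Big(\frac{\sd_{O^0}}\delta\Big).
\end{equation}
The stress $g$ and the set $O^0$ are given by \eqref{eq:trial} and \eqref{eq:O0}, and $\sd$ is the signed distance, positive inside. There is a unique solution, and $|u|\leq1$. It depends continuously and monotonically on $g$ and $u(0)$. We define the new slip to be $\bar\chi:=\frac12+\frac34u-\frac14u^3\in[0,1]$.

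Let $\mathcal P:=\int_\Pi\frac\delta2|\nabla u|^2+\frac1{2\delta}(1-u^2)^2$. Testing \eqref{eq:AC} with $\delta\,\partial_tu$ gives
\begin{equation*}
\lambda\frac{\mathrm d\mathcal P}{\mathrm dt}+\frac\delta2\int_\Pi|\partial_tu|^2\leq\|g\|_{L^\infty}^2\mathcal P .
\end{equation*}
By Lemma~\ref{th:Planes}(1), the $r$--neighbourhood of $\partial O^0$ has area $O(r)$. So $\mathcal P(0)$ is bounded independently of $\delta$ and of the trial state, and so is $g$ by Lemma~\ref{th:Stress}. The Gronwall and Cauchy--Schwarz inequalities now provide a constant $C_N$, with the same independence, such that
\begin{equation}\label{eq:compact}
|D\bar\chi(t)|(\Pi)\leq C_N,\qquad\|\bar\chi(t)-\bar\chi(t')\|_{L^1}\leq C_N|t-t'|^{1/2},
\end{equation}
and $\int_\Pi\bar\chi(1-\bar\chi)\leq C_N\sqrt\delta$.

Let $\mathscr K$ be the set of trial states whose slips satisfy \eqref{eq:compact}. It is convex and compact, with the norm topology on the slips and the weak topology on the loops. By Lemma~\ref{th:SelfMap}, the map $(\chi,h,p)\mapsto(\bar\chi,\bar h,\bar p)$ sends $\mathscr K$ continuously into itself. The Schauder--Tychonoff theorem provides a fixed point for every $\delta$.

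\subsection{Convergence of approximate solutions}
We now let $\delta\to0$, and afterwards $N\to\infty$.

\begin{proof}[Proof of Proposition~\ref{th:Strict}]
\emph{Sharp interface limit.} Along a sequence $\delta\to0$, the fixed points converge in $\mathscr K$. Their stresses $g^\delta$ converge uniformly to the stress $g$ of the limit state. The limit slips are indicator functions $1_{E_\Pi(t)}$, and $E_\Pi(0)=O^0_\Pi$ up to a null set.

Let $g^-<g<g^+$ be smooth. Let $U^\pm$ be smooth open sets with $\overline{U^-}\subset O^0$ and $\overline{O^0}\subset U^+$. For small $\delta$, the solution of \eqref{eq:AC} lies between the solutions with data $(g^\pm,U^\pm)$. By {\bf(A$_3$)}, $E(t)$ contains the open evolution for $(g^-,U^-)$, and is contained in the closed evolution for $(g^+,\overline{U^+})$, up to null sets. We let $g^\pm\to g$, and let $U^\pm$ approach $O^0$ from inside and outside. Stability of the level set equation then gives $O(t)\subset E(t)\subset F(t)$ up to null sets.
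\medskip

\noindent\emph{Regularity of the loops.} By Lemma~\ref{th:SelfMap}, the limit loops solve \eqref{eq:loop}. Locally, each is the graph of a $W^{2,1}_4$ solution of
\begin{equation*}
\partial_tw=\frac{\lambda w''}{1+w'^2}+g\sqrt{1+w'^2}.
\end{equation*}
The slope $w'$ is H\"older continuous. So is $g$, by \eqref{eq:compact} and the H\"older continuity of $X_i$. The initial curves are circles. Schauder theory \cite[Chapter~IV]{LSU68} therefore shows that the loops are classical solutions on $[0,t_i]$. By Lemma~\ref{th:Stress}, we may apply Lemma~\ref{th:Fronts} on every plane.
\medskip

\noindent\emph{Removal of the truncations.} Lemma~\ref{th:Fronts} gives $1_E\geq\chi^-$. Where $\chi^+=1$, we thus have $\chi^\act=1_E$ and $\chi^\dor=0$. Where $\chi^+<1$, we have $A>t+\omega$, so that $\chi^-=0$ and $1_E=\sum_i1_{D_i}$ almost everywhere. There $\chi^\act=\chi^+1_E$ and $\chi^\dor=(1-\chi^+)1_E$. In both cases $\chi^\act+\chi^\dor=1_E$. Hence $g=\tau^\eps[\gamma^N]$, and we have constructed a solution of DDD.
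\medskip

\noindent\emph{The limit $N\to\infty$.} Condition {\bf(L$_2$)} follows from Lemma~\ref{th:Stress} and Lemma~\ref{th:Kernel}(3). Each plane carries at most $Cd^{-2}$ dormant loops, of total area at most $C\lambda^2/d^2$. Thus \eqref{eq:sandwich} and Lemma~\ref{th:Planes}(3) give {\bf(L$_1$)} for Lipschitz $\zeta$, and by density for continuous $\zeta$.

By Lemma~\ref{th:Fronts}, any point of $\Gamma_\Pi(t)$ outside the closed dormant loops has $\chi^-=0$ and $\chi^+=1$. By \eqref{eq:sandwich}, the $M\lambda$--neighbourhood of $\Gamma_\Pi(t)$ is therefore contained in
\begin{equation*}
\{|\gamma_s(t)-\theta_\Pi|<Cd\}\cup\bigcup_{t_i\geq t}B_{(K+M)\lambda}(c_i(t)).
\end{equation*}
Lemma~\ref{th:Planes}(3) with $Z=1$ now gives {\bf(L$_3$)}.

Finally, the initial discs have total perimeter at most $CN\lambda/d^2=o(N)$. With Lemma~\ref{th:Planes}(1), this proves the upper bound in \eqref{eq:WP}. The lower bound follows from {\bf(L$_1$)} and the lower semicontinuity of the total variation of $\nabla_s\gamma^N_s(0)$.
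\end{proof}

\subsection{Conclusion of the proof}\label{sec:end}
It remains to approximate a general history by strict ones.

\begin{proof}[Proof of Theorems~\ref{th:Main} and~\ref{th:NoClosure}]
By Lemma~\ref{th:Necessity}, Theorem~\ref{th:Main} follows once we show that (3) implies (2). Let $\gamma$ satisfy (3). For a large constant $C_*$, extend each component by $\gamma_s(0)+C_*t$ for $t<0$, and by $\gamma_s(T)+C_*(t-T)$ for $t>T$. Spatial constants produce no stress, so $\tau_s$ remains positive and (3) continues to hold.

Let $\phi_k$ be a product of non--negative mollifiers in time and space at scale $1/k$, with the time factor supported in $(0,1/k)$. Define
\begin{equation*}
\gamma^k_s:=\phi_k*\gamma_s+C_*\int t\,\phi_k+\sigma_k(1+t),\qquad\sigma_k>0 .
\end{equation*}
Then $\gamma^k(0)$ is the spatial mollification of $\gamma(0)$, increased by $\sigma_k$. By Lemma~\ref{th:Kernel}(3), $\tau_s^{\bar\eps}[\gamma^k]\to\tau_s$ uniformly. Mollifying (3) and using the uniform continuity of $\tau_s$, we get
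\begin{equation*}
\partial_t\gamma^k_s\geq\tau^{\bar\eps}_s[\gamma^k]\,|\nabla_s\gamma^k_s|+\sigma_k-o(1),
\end{equation*}
where the error does not depend on $\sigma_k$. Let $\sigma_k\to0$ sufficiently slowly. For large $k$, the $\gamma^k$ then satisfy the hypotheses of Proposition~\ref{th:Strict}, with $\Lambda$ and $f_-$ independent of $k$.

Moreover, $\gamma^k\to\gamma$ uniformly, and $\int|\nabla_s\gamma^k_s(0)|\to\int|\nabla_s\gamma_s(0)|$. At level $N$ we take the solution constructed for $\gamma^{k(N)}$, where $k(N)\to\infty$ sufficiently slowly. It is enough to test {\bf(L$_1$)} and {\bf(L$_3$)} with countably many $\zeta$ and $M$. This diagonal sequence is therefore well--prepared and converges to $\gamma$, and its initial discs have total perimeter $o(N)$. This proves Theorem~\ref{th:Main}.

Given two histories with the same initial value, we use the same $\sigma_k$, $\Lambda$, $f_-$ and $k(N)$ for both. Their approximations then have the same initial value. By Proposition~\ref{th:Strict}, the two sequences share their planes and the sets $O^\act_\Pi$, which proves Theorem~\ref{th:NoClosure}.
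\end{proof}

\appendix

\section{Level set evolutions}\label{app}
We recall some standard theory from \cite{BSS93,G06}. Let $\Pi$ be a flat two--dimensional torus, and let $g$ be continuous on $[0,T]\times\Pi$ and uniformly Lipschitz in space. For each continuous initial datum, the equation
\begin{equation*}
\partial_tw=|\nabla w|\Big(g+\lambda\,\mathrm{div}\frac{\nabla w}{|\nabla w|}\Big)
\end{equation*}
has a unique continuous viscosity solution. It depends monotonically on $w(0)$ and $g$, and continuously on both in the uniform norm. The sets $O(t)=\{w(t)>0\}$ and $F(t)=\{w(t)\geq0\}$ depend on $w(0)$ only through $O(0)$ and $F(0)$ respectively. They are the \emph{open} and \emph{closed level set evolutions} under $V=g-\lambda\kappa$. Both preserve inclusions and have the semigroup property. We use three further facts.

\begin{itemize}
\item[\bf(A$_1$)] \emph{Comparison with classical motions.} Let $U(t)$, $t\in[t_0,t_1]$, be open sets bounded by embedded curves which are $C^2$ in space and $C^1$ in time. If $V\leq g-\lambda\kappa$ on $\partial U$ and $U(t_0)\subset O(t_0)$, then $U(t)\subset O(t)$. If $V\geq g-\lambda\kappa$ and $F(t_0)\subset\overline{U(t_0)}$, then $F(t)\subset\overline{U(t)}$. These statements follow from their strict versions by passing to parallel curves at distance $\delta\exp(Ct)$ and letting $\delta\to0$.

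\item[\bf(A$_2$)] \emph{Disjoint unions.} If finitely many closed evolutions are pairwise disjoint throughout a compact time interval, then their union is a closed evolution on that interval. Indeed, represent them as the zero sets of solutions $w_j\leq0$. For small $\delta>0$ the sets $\{w_j\geq-\delta\}$ are disjoint. The function $\max\{-\delta,w_1,w_2,\ldots\}$ is then locally equal to one of the solutions $\max\{-\delta,w_j\}$, and so is itself a solution.

\item[\bf(A$_3$)] \emph{Diffuse interfaces} \cite{BSS93,BS98}. Let $g$ be smooth, let $U$ be a smooth open set, and let $u^\delta$ solve \eqref{eq:AC} with $U$ in place of $O^0$. As $\delta\to0$, $u^\delta\to1$ in the open evolution of $U$, and $u^\delta\to-1$ outside the closed evolution of $\overline U$. In the definition of $\sd_U$, the distance to the empty set is taken to be the diameter of $\Pi$.
\end{itemize}

\end{document}
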